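\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}[equation]{Theorem}
\numberwithin{equation}{section}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\TCB}{\overline{\operatorname{TC}}}

\begin{document}
\title[Lens spaces and a cubic $2$-series]
{Topological complexity of 2-torsion lens spaces and a cubic 2-series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Topological complexity, lens space, formal group law, K-theory}
\thanks{2020 {\it Mathematics Subject Classification}: 55M30, 55N22, 55N15.}

\begin{abstract}
We give short proofs of two theorems of Davis: his lower bound for the topological complexity of mod-$2^e$ lens spaces, and his determination of the annihilator of the bottom class in the tensor square of $ku_*(L^\infty(2^e))$. The first is obtained, in a stronger form, by specializing a relation in complex cobordism to the formal group of a cubic curve. The second comes from a polynomial which vanishes at all pairs of nontrivial $2^k$th roots of unity.
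\end{abstract}
\maketitle

\section{Main Theorems}\label{sec1}

Farber's topological complexity $\TCB(X)$ (\cite{Far}), in its normalized form, is the least $k$ for which $X\times X$ is covered by $k+1$ open sets on each of which a path from $p$ to $q$ can be chosen continuously in $(p,q)$.

For the lens spaces $L^{2n+1}(2^e)=S^{2n+1}/(\Z/2^e)$, this invariant is governed by axial maps. A map
$$L^{2n+1}(2^e)\times L^{2n+1}(2^e)\to L^{2k+1}(2^e)$$
is \emph{axial} if, as a map to $L^\infty(2^e)=B\Z/2^e$, it is homotopic to the restriction of the multiplication. Write $b(n,e)$ for the least $k$ admitting an axial map. Gonz\'alez (\cite{Gon}; see also the appendix of \cite{GVW}) showed that
\begin{equation}\label{TCb}
\TCB(L^{2n+1}(2^e))\ge 2b(n,e).
\end{equation}
Let $\alpha(m)$ be the sum of the binary digits of $m$, and let $\nu$ be the $2$-adic valuation. The main result of Davis's paper \cite{Dav} is the following theorem, together with the corollary which (\ref{TCb}) draws from it.

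\begin{thm}[Davis]\label{bthm}
For $e\ge2$ and $e\le\alpha(m)<2e$,
$$b(m+2^{\alpha(m)-e}-1,e)\ge 2m-2^{\alpha(m)-e}.$$
\end{thm}

\begin{cor}[Davis]
Under the same hypotheses,
$$\TCB(L^{2m+2^{\alpha(m)-e+1}-1}(2^e))\ge 4m-2^{\alpha(m)-e+1}.$$
\end{cor}

The proof in \cite{Dav} rests on a long row reduction, which nearly determines the $ku$-cohomology of a product of two lens spaces, followed by a case analysis on $m$. Our proof needs neither, and it gives more. For $j\ge0$, put
$$\lambda(j)=\lfloor\log_2(j+2)\rfloor-1.$$

\begin{thm}\label{strong}
Let $e,m\ge1$ and $j\ge0$. If $\alpha(m)\le e+j-\lambda(j)$, then
$$b(m+j,e)\ge 2m-j-1.$$
\end{thm}

Theorem \ref{bthm} follows by taking $j=2^{\alpha(m)-e}-1$, and its hypothesis $\alpha(m)<2e$ turns out to be unnecessary. Usually a much smaller $j$ will do. For example, if $\alpha(m)=e+3$, we obtain $b(m+4,e)\ge2m-5$ in place of $b(m+7,e)\ge 2m-8$. Gonz\'alez and Z\'arate (\cite{GZ}, restated in \cite{GVW}) conjectured that the conclusion of Theorem \ref{strong} holds with $j=\alpha(m)-e$ whenever this is nonnegative. That is known for $e=1$ by \cite{Dav84}, and for $\alpha(m)\le e+1$ by \cite{Gon} and \cite{GVW}. We do not prove the conjecture; we miss it by the logarithmic term $\lambda(j)$.

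Obstructing axial maps by a power of an Euler class in cobordism is the method of Astey (\cite{Ast}) and Davis (\cite{Dav84}), carried over to lens spaces in \cite{GZ}. The idea of eliminating $v_1$ between two $2$-series, so that $2$ is traded for $v_2$ times a cubic form, comes from \cite{Dav84}. Minowa (\cite{Min}) has recently developed an analogue for lens spaces of odd prime order. We carry out the elimination by one substitution in the formal group of a cubic curve, and then observe that the remaining $e-1$ factors of the $2^e$-series are nearly divisible by $2$. The curve, and the cubic polynomial which describes its $2$-torsion, are familiar from Rezk's work on power operations (\cite{Rez}).

The other main theorem of \cite{Dav} concerns the tensor square $M_e$, over $ku_*=\Z_{(2)}[u]$, of the reduced $ku$-homology of $\Sigma^{-1}L^\infty(2^e)$. Here $|u|=2$. This module has generators $[i,j]$ of degree $2i+2j$ for $i,j\ge0$, and for each such $i,j$ it has the two relations
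\begin{equation}\label{reln}
\sum_{\ell=0}^i\tbinom{2^e}{\ell+1}u^\ell[i-\ell,j]=0,\qquad
\sum_{\ell=0}^j\tbinom{2^e}{\ell+1}u^\ell[i,j-\ell]=0.
\end{equation}

\begin{thm}[Davis]\label{annthm}
For $e\ge1$, the annihilator of $[0,0]$ in $M_e$ is the ideal $I_e$ generated by $2^e$ and the elements $2^{e-k}u^{3\cdot2^{k-1}-2}$, $1\le k\le e$.
\end{thm}

Gonz\'alez, Velasco, and Wilson (\cite{GVW}) had shown that $I_e$ annihilates $[0,0]$, and had conjectured the equality. We obtain both inclusions from one polynomial identity. We make no attempt to recover Davis's finer description of $M_e$, which our proofs do not require.

In Section \ref{fglsec} we construct the formal group law, and in Section \ref{TCsec} we use it to prove Theorems \ref{strong} and \ref{bthm}. Section \ref{annsec}, which is independent of these two, contains the proof of Theorem \ref{annthm}.

\section{Description of the formal group law}\label{fglsec}

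We write $p\sim q$ if $p$ is a unit multiple of $q$. For a formal group law $F$ with inverse $\iota$, the series $x-_Fy=F(x,\iota(y))$ vanishes at $x=y$ and has linear part $x-y$. Hence
\begin{equation}\label{diff}
x-_Fy\sim x-y.
\end{equation}

\begin{lem}\label{cubic}
There is a formal group law over $\Z[a_1,a_3]$ whose $2$-series satisfies $[2](z)\sim z\,g(z)$, where
$$g(z)=2-a_1z+a_3z^3.$$
\end{lem}

\begin{proof}
Take the formal group of the curve $Y^2+a_1XY+a_3Y=X^3$ in the coordinate $z=-X/Y$. By \cite[IV.1]{Sil}, it is defined over $\Z[a_1,a_3]$, and $w=-1/Y$ is a power series in $z$ over this ring, divisible by $z^3$. Put $\sigma=a_1z+a_3w$. The equation of the curve and its inversion $(X,Y)\mapsto(X,-Y-a_1X-a_3)$ become
$$z^3=(1-\sigma)w\qquad\text{and}\qquad\iota(z)=-z/(1-\sigma).$$
By (\ref{diff}), $[2](z)=z-_F\iota(z)\sim z-\iota(z)\sim z(2-\sigma)$. Finally,
$$(2-\sigma)(1+a_3w)=2-a_1z+a_3(1-\sigma)w=g(z),$$
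and $1+a_3w$ is a unit.
\end{proof}

Now fix $n$, and let
$$A=\Z[x,y]/(x^{n+1},y^{n+1}),\qquad D=xy(x-y)\in A.$$
We specialize the law of Lemma \ref{cubic} to the polynomial ring $A[v]$ by setting
$$a_3=\frac{v}{1+vxy^2},\qquad a_1=(x^2+xy+y^2)\,a_3.$$
The denominator is a unit because $x$ is nilpotent. The purpose of this choice is that
\begin{equation}\label{same}
g(x)=g(y)=2-a_3xy(x+y)=\frac{2-vD}{1+vxy^2}.
\end{equation}

\begin{prop}\label{div}
Suppose that $h\in A$ lies in the ideal $([2^e](x),[2^e](y))$ of $A[v]$, formed with this formal group law. Then $D^jh\in2^{e+j-\lambda(j)}A$ for all $j\ge0$.
\end{prop}

\begin{proof}
Let $z_0$ be $x$ or $y$, and let $z_i=[2^i](z_0)$. These elements are nilpotent, so Lemma \ref{cubic} gives $z_{i+1}\sim z_ig(z_i)$. Thus
$$[2^e](z_0)\sim z_0\,g(z_0)g(z_1)\cdots g(z_{e-1}).$$
Since $v$ divides $a_1$ and $a_3$, we have $g(z_i)\in(2,vz_i)$. Induction on $i$ now shows that $z_i\in(2,v^{2^i-1})$ and $g(z_i)\in(2,v^{2^i})$. Using (\ref{same}) for the factor $g(z_0)$, we conclude that
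$$h=(2-vD)\sum_{j\ge0}c_jv^j,\quad\text{where }c_j\in A\text{ and }\sum_{j\ge0}c_jv^j\in\prod_{i=1}^{e-1}(2,v^{2^i}).$$
Comparing coefficients of powers of $v$ gives $h=2c_0$ and $Dc_{j-1}=2c_j$ for $j\ge1$. Therefore
$$D^jh=2^{j+1}c_j.$$
The product ideal is generated by elements $2^{e-1-l}v^p$, where $p$ is a sum of $l$ distinct terms from $2,4,8,\ldots$, so that $p\ge2^{l+1}-2$. Only generators with $p\le j$ contribute to $c_j$, and these have $l\le\lambda(j)$. Hence $2^{j+1}c_j\in2^{e+j-\lambda(j)}A$.
\end{proof}

\section{Proof of Theorems \ref{strong} and \ref{bthm}}\label{TCsec}

The topology is confined to the next lemma, which is standard. We use Quillen's theorem (\cite{Qui}) that every formal group law over a commutative ring $S$ is induced from that of complex cobordism by a ring homomorphism $MU^*\to S$.

\begin{lem}\label{top}
If $b(n,e)<N$, then, for every formal group law over $A[v]$, the element $(x-y)^N$ lies in the ideal $([2^e](x),[2^e](y))$.
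\end{lem}

\begin{proof}
Let $L=L^{2n+1}(2^e)$, and let $H$ denote the Hopf line bundle over a complex projective space or its pullback to a lens space. We have $MU^*(\CP^n\times\CP^n)=MU^*\otimes A$, where $x$ and $y$ are the Euler classes of the Hopf bundles $H_1$ and $H_2$ on the two factors.

An axial map $L\times L\to L^{2N-1}(2^e)$ pulls $H$ back to $H_1\otimes H_2$. After precomposing with complex conjugation on the second factor, it pulls $H$ back to $H_1\otimes H_2^{-1}$, whose Euler class is $x-_Fy$. The $N$th power of the Euler class of $H$ vanishes on $\CP^{N-1}$, and hence on $L^{2N-1}(2^e)$. By (\ref{diff}), $(x-y)^N$ pulls back to zero in $MU^*(L\times L)$.

The two projections
$$L\times L\to L\times\CP^n\to\CP^n\times\CP^n$$
are the circle bundles of $H_2^{2^e}$ and $H_1^{2^e}$. By the Gysin sequence, the kernels of the maps they induce in $MU^*(-)$ are generated by $[2^e](y)$ and $[2^e](x)$, respectively. The second projection induces a surjection in even degrees, because $MU^{\rm odd}(\CP^n\times\CP^n)=0$. It follows that
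$$(x-y)^N\in([2^e](x),[2^e](y))\subset MU^*\otimes A.$$
Now apply the homomorphism $MU^*\otimes A\to A[v]$ which is the identity on $A$ and induces the given formal group law.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
Put $n=m+j$ and $N=2m-j-1$, and suppose that $b(n,e)<N$. By Lemma \ref{top} and Proposition \ref{div},
$$D^j(x-y)^N=x^jy^j(x-y)^{2m-1}$$
is divisible by $2^{e+j-\lambda(j)}$ in $A$. The coefficient of the basis element $x^ny^{n-1}$ in this polynomial is $\pm\binom{2m-1}{m}=\pm\frac12\binom{2m}m$, which has valuation $\alpha(m)-1$. So $\alpha(m)>e+j-\lambda(j)$, contrary to hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bthm}]
Let $\delta=\alpha(m)-e\ge0$ and $j=2^\delta-1$. If $\delta=0$, then $j-\lambda(j)=0$. If $\delta\ge1$, then $\lambda(j)=\delta-1$, and $j-\lambda(j)=2^\delta-\delta\ge\delta$. In both cases Theorem \ref{strong} applies, giving $b(m+2^\delta-1,e)\ge2m-2^\delta$.
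\end{proof}

\section{Proof of Theorem \ref{annthm}}\label{annsec}

In this section $J$ is the ideal $(x,y)$ of $\Z[x,y]$ or $\Q[x,y]$, and
$$f_k(x)=\frac{(1+x)^{2^k}-1}{x}.$$
This polynomial is monic, has constant term $2^k$, and is congruent to $x^{2^k-1}$ mod $2$.

Fix $k$ with $1\le k\le e$, and put $r=2^k$ and $d=3r/2-2$. With $s=1+x$ and $t=1+y$, define
$$W=\prod_{j=1}^{r-1}(s-t^j)\prod_{j=1}^{r/2-1}(t-s^{2j}).$$
The product $xyW$ has one factor for each of the $3\cdot2^{k-1}$ points of the projective line over $\Z/2^k$, in the manner of the classical Dickson invariant. This count is the source of the exponents in $I_e$.

Each of the $d$ factors of $W$ lies in $J$, so $W\in J^d$. Multiplying their linear terms gives
\begin{equation}\label{lead}
W\equiv(x+y)^{r/2}(xy)^{r/2-1}\equiv x^{r-1}y^{r/2-1}+x^{r/2-1}y^{r-1}\mod (2)+J^{d+1}.
\end{equation}

\begin{lem}\label{key}
There are $P,Q\in\Z[x,y]$ with $\nu(P(0,0))=k-1$ and
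$$Pf_e(x)+Qf_e(y)\equiv2^{e-k}W\mod J^{d+1}.$$
\end{lem}

\begin{proof}
We begin with the case $e=k$. Suppose that $s$ and $t$ are $r$th roots of unity other than $1$. Then either $s$ is a power of $t$ or $t$ is a power of $s^2$, and so $W=0$. Divide $W$ by the monic polynomials $f_k(x)$ and $f_k(y)$. The remainder has degree less than $r-1$ in each variable and vanishes on an $(r-1)$-by-$(r-1)$ grid, so it is zero. Thus
\begin{equation}\label{W}
W=P_0f_k(x)+Q_0f_k(y),\qquad P_0,Q_0\in\Z[x,y].
\end{equation}
Mod $2$, the right side is $P_0x^{r-1}+Q_0y^{r-1}$. No monomial of degree at most $d$ is divisible by both $x^{r-1}$ and $y^{r-1}$, so (\ref{lead}) forces
\begin{equation}\label{PQ}
P_0\equiv y^{r/2-1}\quad\text{and}\quad Q_0\equiv x^{r/2-1}\mod(2)+J^{r/2}.
\end{equation}
Set $x=0$ in (\ref{W}). The monic polynomial $f_{k-1}(y)$ divides both $f_k(y)$ and the factor $1-t^{r/2}$ of $W(0,y)$, so it divides $2^kP_0(0,y)$. Hence $P_0(0,y)=f_{k-1}(y)c(y)$ with $c\in\Z[y]$. By (\ref{PQ}), $c(0)$ is odd, and therefore $\nu(P_0(0,0))=k-1$.

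For general $e$, write
$$f_e(x)=2^{e-k}f_k(x)U(x),\qquad U(x)=\prod_{i=k}^{e-1}\frac{1+(1+x)^{2^i}}2.$$
The factor indexed by $i$ has constant term $1$, and its only nonintegral term is $\frac12x^{2^i}$. Modulo $x^{2r}$, it therefore lies in the subring $\Z[x]+\frac12x^r\Z[x]$ of $\Q[x]/(x^{2r})$. So does $U(x)$, and so does $U(x)^{-1}$, since $U(x)-1$ is nilpotent there.

Now work in $\Q[x,y]/J^{d+1}$, where $x^{2r}=y^{2r}=0$. By (\ref{PQ}), $P_0$ and $Q_0$ lie in $(2)+J^{r/2-1}$. Since $r+(r/2-1)=d+1$, the elements $\frac12x^rP_0$ and $\frac12y^rQ_0$ of this ring have integer coefficients. Hence so do $P=P_0/U(x)$ and $Q=Q_0/U(y)$. They satisfy the required congruence by (\ref{W}), and $P(0,0)=P_0(0,0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{annthm}]
For $N\ge0$, let $E_N$ be the free $\Z_{(2)}$-module on symbols $\langle i,j\rangle$ with $i,j\ge0$ and $i+j\le N$, where $\langle i,j\rangle$ stands for $u^{N-i-j}[i,j]$. Let $x$ and $y$ act on $E_N$ by lowering $i$ and $j$, respectively, by $1$; a symbol with a negative entry is zero. Then $J^{N+1}E_N=0$, and by (\ref{reln}) the degree-$2N$ part of $M_e$ is
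$$E_N/(f_e(x),f_e(y))E_N.$$
We claim that, for each $k$ and the corresponding $d=3\cdot2^{k-1}-2$,
\begin{equation}\label{two}
2^{e-k}u^d[0,0]=0\qquad\text{and}\qquad2^{e-k}u^{d-1}[0,0]\ne0.
\end{equation}

For the first statement, apply Lemma \ref{key} to $\langle r-1,r/2-1\rangle\in E_d$. It shows that $2^{e-k}W\langle r-1,r/2-1\rangle$ is zero in $M_e$. Since $W\in J^d$, (\ref{lead}) shows that $W\langle r-1,r/2-1\rangle$ is an odd multiple of $\langle0,0\rangle=u^d[0,0]$.

For the second, we construct a homomorphism which detects the class, as Davis did by explicit tables for $k\le5$ in \cite[\S6]{Dav}. The ring $\Q[x,y]/J^d$ acts on $E_{d-1}\otimes\Q$. In this ring $W=0$, and $f_e(x)$ and $f_e(y)$ are invertible. By Lemma \ref{key}, it contains the element
$$\Phi=\frac{P}{f_e(x)}=-\frac{Q}{f_e(y)}.$$
Define $\phi:E_{d-1}\to\Q/\Z_{(2)}$ by letting $\phi(\xi)$ be the coefficient of $\langle0,0\rangle$ in $\Phi\xi$. Because $\Phi f_e(x)=P$ and $\Phi f_e(y)=-Q$ have integer coefficients, $\phi$ vanishes on $(f_e(x),f_e(y))E_{d-1}$. But
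$$\phi(2^{e-k}\langle0,0\rangle)=2^{e-k}\,\frac{P(0,0)}{2^e}$$
has valuation $-1$, so it is nonzero. This proves (\ref{two}).

Since $2^e[0,0]=0$ is one of the relations, $I_e$ annihilates $[0,0]$. For the reverse inclusion we argue as in \cite[Proposition 4.1]{GVW}. The annihilator is homogeneous, so it is generated by monomials $2^iu^l$. A monomial outside $I_e$ divides $2^{e-k}u^{3\cdot2^{k-1}-3}$ for some $k$ with $1\le k\le e$, and by (\ref{two}) it cannot annihilate $[0,0]$.
\end{proof}

\end{document}
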